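\documentclass[journal]{IEEEtran}
\usepackage[cmex10]{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Pue}{P_{\rm ue}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}
\title{Long BCH and Goppa codes are proper for error detection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Whether the primitive binary $t$-error-correcting BCH codes are proper for error detection has been studied in general only for $t\le 3$, and properness can fail for $t=3$.
We prove that for every $t\ge 4$, the code of length $2^m-1$ is proper as soon as $m\ge 200t^2$.
We prove a corresponding result for binary Goppa codes of full or nearly full support, and for the extensions, even-weight subcodes and duals of all these codes.
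Some restriction on $t$ is necessary: the BCH codes with $6m\le t\le 2^m/(50m)$ are not proper.
\end{abstract}

\section{Introduction}

We consider binary linear $[n,k]$ codes used only to detect errors on the binary symmetric channel; the standard reference is \cite{K}.
A code is \emph{proper} if its probability of undetected error increases with the crossover probability on $[0,1/2]$.
This probability then never exceeds $2^{k-n}$, the figure commonly assumed for a code with $n-k$ check bits.
Leung-Yan-Cheong and Hellman \cite{LH} pointed out in 1976 that linear codes can exceed this figure.
Two questions arise. Do proper codes exist for all $n$ and $k$? Which of the classical codes are proper?

On the first question, Baldi, Bianchi, Chiaraluce and Kl{\o}ve \cite{BBCK}, improving on \cite{KY}, obtained proper codes from the simplex code for all $k\ge 6$ and
\begin{equation}
\label{old}
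n\ge 2^{2k-6}-3\cdot 2^{k-3}+2,
\end{equation}
and for many shorter lengths above $2^{k-1}$.

The simplex code is the dual of $B_{m,1}$, where $B_{m,t}$ denotes the primitive narrow-sense BCH code of length $2^m-1$ and designed distance $2t+1$.
The codes $B_{m,1}$ and $B_{m,2}$ are proper \cite{LH}, \cite{LBF}.
Ong and Leung \cite{OL} showed that $B_{m,3}$ is proper for odd $m$, but not always for even $m$.
These results rest on exact weight distributions.
For $t\ge 4$ we know only of computations for individual codes \cite{Chong}, and of binomial approximations such as \cite{KFL}.
For fixed $t$, the latter give the bound $(1+o(1))2^{k-n}$, but they decide neither properness nor the bound $2^{k-n}$ itself.

In this paper we answer the second question for long BCH and Goppa codes of every fixed designed distance.
The main result, Theorem \ref{main}, shows in particular that
\[
B_{m,t}\text{ and }B_{m,t}^\perp\text{ are proper if }t\ge 4\text{ and }m\ge 200t^2 .
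\]
Among all long binary Goppa codes of fixed degree and full support, $B_{m,3}$ with $m$ even turns out to be the only one that is not proper.
We do not settle the first question. However, we obtain explicit proper codes of length less than $2^{6k^{2/3}}$ for infinitely many $k$, far below (\ref{old}).

The proof does not need the exact weight distribution.
The normalized dual weights are close in distribution to the trace of a random unitary symplectic matrix.
The moments of this trace satisfy the Gaussian recursion with an inequality in place of the equality, and we turn that inequality into monotonicity of the probability of undetected error.
The relation between weights and families of curves is classical, see \cite{Schoof}, and we identify the limit law by Katz's method of moments \cite{KatzL}, \cite{KatzM}.
Its use for properness appears to be new.

Section \ref{sec:ed} recalls what we need about error detection, and Section \ref{sec:codes} describes the codes.
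Section \ref{sec:wd} estimates the dual weight distribution, with one proof postponed to the Appendix.
Section \ref{sec:pue} proves properness, Section \ref{sec:ugly} treats large $t$, and Section \ref{sec:sum} lists what remains open.

\section{Error detection}
\label{sec:ed}

Let $C$ be an $[n,k]$ code, and let $w(c)$ be the Hamming weight of $c$.
For crossover probability $p$, the probabilities of undetected error of $C$ and its dual are \cite[Chapter 2]{K}
\begin{align}
\Pue(C,p)&=\sum_{c\in C,\ c\ne\mathbf 0}p^{w(c)}(1-p)^{n-w(c)},\label{pue}\\
\Pue(C^\perp,p)&=2^{-k}\sum_{c\in C}(1-2p)^{w(c)}-(1-p)^n.\label{pued}
\end{align}
These are polynomials, so to prove properness it is enough to show that they are nondecreasing on $[0,1/2]$.
The code $C$ is \emph{ugly} if $\Pue(C,p)>2^{k-n}$ for some $p\in[0,1/2]$. An ugly code is not proper.

Let $\kappa=2$ if $C$ contains the all-one word $\mathbf 1$, and $\kappa=1$ otherwise. Put $C^*=C\setminus\{\mathbf 0,\mathbf 1\}$ and
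\begin{align*}
\xi(c)&=\frac{n-2w(c)}{\sqrt n},& \Psi(s)&=2^{-k}\sum_{c\in C^*}e^{s\xi(c)},\\
E(s)&=\cosh^n(s/\sqrt n),& \Delta(s)&=E(s)-\Psi(s).
\end{align*}
Define $\delta_j$ by $\Delta(s)=\sum_{j\ge0}\delta_js^j/j!$.

\begin{lemma}
\label{subst}
Let $s\ge 0$.

a) For $p=1/(1+e^{2s/\sqrt n})$, which decreases from $1/2$ to $0$,
\[
\Pue(C,p)=2^{k-n}\,\frac{\Psi(s)+(\kappa-1)2^{-k}e^{-s\sqrt n}}{E(s)}.
\]

b) For $p=(1-e^{-2s/\sqrt n})/2$, which increases from $0$ to $1/2$,
\[
\Pue(C^\perp,p)=2^{-k}-e^{-s\sqrt n}\Delta(s)+(\kappa-1)2^{-k}e^{-2s\sqrt n}.
\]

c) If the minimum distance of $C^\perp$ exceeds $j$, then
\[
\delta_j=2^{-k}n^{j/2}\bigl(1+(\kappa-1)(-1)^j\bigr).
\]
\end{lemma}

\begin{IEEEproof}
In a) we have $p^{w(c)}(1-p)^{n-w(c)}=2^{-n}e^{s\xi(c)}/E(s)$.
In b) we have $(1-2p)^{w(c)}=e^{-s\sqrt n}e^{s\xi(c)}$ and $(1-p)^n=e^{-s\sqrt n}E(s)$.
Now use (\ref{pue}) and (\ref{pued}).
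In c), any $j$ coordinates of a random codeword are independent and uniform. Hence $2^{-k}\sum_{c\in C}\xi(c)^j=E^{(j)}(0)$, and $\delta_j$ is the contribution of $C\setminus C^*$ to this sum.
\end{IEEEproof}

The next lemma is a form of a known test for ugliness \cite{Perry}.

\begin{lemma}
\label{test}
Suppose that $N$ nonzero words of $C$ have $\xi(c)=\xi_0>0$, where $Ne^{\xi_0^2/2}>2^k$. Then $C$ and $C^\perp$ are ugly.
\end{lemma}

\begin{IEEEproof}
We have $\Psi(\xi_0)\ge 2^{-k}Ne^{\xi_0^2}>e^{\xi_0^2/2}\ge E(\xi_0)$. Apply Lemma \ref{subst}a) and b).
\end{IEEEproof}

\section{The codes}
\label{sec:codes}

Let $q=2^m$, let $\Gamma\in\F_q[z]$ be monic of degree $t$, and let $L\subseteq\F_q$ contain no root of $\Gamma$. We consider the Goppa code
\[
\cG=\Bigl\{u\in\F_2^L \;\Big|\; \sum_{x\in L}\frac{u_x}{z-x}\equiv0 \pmod{\Gamma^2}\Bigr\}.
\]
The following facts can be found in \cite[Chapter 12]{MS}.
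Every binary Goppa code has this form, because a Goppa polynomial may be replaced by the least square that it divides. In particular, if $\Gamma$ is squarefree, then $\cG$ is the usual code with Goppa polynomial $\Gamma$.
The minimum distance of $\cG$ is at least $2t+1$.
The dual consists of the words
\[
\bigl(\Tr(h(x)/\Gamma(x)^2)\bigr)_{x\in L},\qquad h\in\F_q[z],\ \deg h<2t,
\]
where $\Tr$ denotes the trace to $\F_2$.

The support $L$ is \emph{full} if it contains all elements of $\F_q$ that are not roots of $\Gamma$. Smaller supports give shortened codes.
For $\Gamma=z^t$ and full support, $\cG$ is $B_{m,t}$ up to the order of the coordinates.
We call $\Gamma$ \emph{exceptional} if $t\le 3$ and $\Gamma$ is a power of a linear polynomial. A nonexceptional $\Gamma$ is understood to have $t\ge2$.

Write $\Gamma=\prod_\beta(z-\beta)^{e_\beta}$ over $\overline{\F}_q$, and let $\cV$ be the space of rational functions
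\begin{equation}
\label{pf}
f=\sum_\beta\sum_{i=1}^{e_\beta}\frac{c_{\beta,i}}{(z-\beta)^{2i-1}},\qquad c_{\beta,i}\in\overline{\F}_q .
\end{equation}
This space has dimension $t$ and is stable under the Galois group of $\F_q$. Hence it has a basis $f_1,\ldots,f_t$ in $\F_q(z)$.
Throughout, $Q=q^\nu$ with $\nu\ge1$, and $\cV(Q)$ is the $\F_Q$-span of this basis.

\begin{lemma}
\label{dual}
The code $\cG^\perp$ consists of the words $(\Tr f(x))_{x\in L}$ with $f\in\cV(q)$.
\end{lemma}

\begin{IEEEproof}
Each $f\in\cV(q)$ has the form $h/\Gamma^2$ with $\deg h<2t$.
Conversely, expand $h/\Gamma^2$ in partial fractions, and repeatedly replace a term $c(z-\beta)^{-2i}$ by $\sqrt c\,(z-\beta)^{-i}$.
This gives $h/\Gamma^2=f+\varphi^2+\varphi$, where $f\in\cV$, and $\varphi$ vanishes at infinity and has poles only at roots of $\Gamma$.
The decomposition is unique, since for $\varphi\ne0$ the function $\varphi^2+\varphi$ has a pole of even order.
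Therefore $f$ and $\varphi$ are defined over $\F_q$, and $\Tr(\varphi(x)^2+\varphi(x))=0$ for $x\in L$.
\end{IEEEproof}

The dual of the even-weight subcode of $\cG$ is obtained from $\cG^\perp$ by adjoining $\mathbf 1$.
The dual of the extension of $\cG$ by a parity bit is obtained by appending a zero coordinate and then adjoining $\mathbf 1$.

For $f\in\cV(Q)$, let
\[
S_f=\sum_{x\in\F_Q,\ \Gamma(x)\ne0}(-1)^{\Tr f(x)}.
\]
If $f\ne0$, let $Y_f$ be the smooth projective curve $y^2+y=f(x)$. It is geometrically irreducible of genus at most $t-1$, with equality when all $c_{\beta,e_\beta}$ are nonzero \cite[Section 3.7]{St}.
Put $T_f=\#Y_f(\F_Q)-Q-1$.
Then $T_f$ is the sum of $(-1)^{\Tr f(x)}$ over the rational points of the projective line that are not poles of $f$. Together with Weil's bound, this gives
\begin{equation}
\label{weil}
|S_f-T_f|\le t+1,\qquad |T_f|\le 2(t-1)\sqrt Q .
\end{equation}

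\section{Weight distribution of the dual codes}
\label{sec:wd}

Let $t\ge2$. Let $\mu_j$ be the $j$th moment of the trace of a Haar-distributed matrix in the compact group $USp(2t-2)$. Define $\Phi$ and $b_j$ by
\[
\Phi(s)=\sum_{j\ge0}\mu_j\frac{s^j}{j!},\qquad e^{s^2/2}-\Phi(s)=\sum_{j\ge0}b_j\frac{s^j}{j!}.
\]
We have $0\le\mu_j\le(2t)^j$, and $\mu_j=0$ for odd $j$.
The next lemma supplies the sign on which everything depends.
It is also visible in the known interpretation of $\mu_j$ as a number of restricted involutions \cite{Rains}.

\begin{lemma}
\label{sp}
For $j\ge1$ we have $b_{j+1}\ge jb_{j-1}\ge0$.
\end{lemma}

\begin{IEEEproof}
The number $\mu_j$ is the dimension of the space of $j$-linear forms on $\mathbb C^{2t-2}$ that are invariant under the symplectic group.
By the first fundamental theorem of invariant theory \cite[Chapter VI]{Weyl}, these forms are spanned by products of symplectic pairings.
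In such a product with $j+1$ arguments, the first argument is paired with one of the other $j$, and the remaining factor is an invariant $(j-1)$-linear form.
Hence $\mu_{j+1}\le j\mu_{j-1}$.
The derivatives of $e^{s^2/2}$ at zero satisfy this relation with equality, and $b_0=b_1=0$.
\end{IEEEproof}

We compare $\mu_j$ with
\[
a_j(\nu)=Q^{-t}\sum_{f\in\cV(Q),\ f\ne0}\bigl(S_f/\sqrt Q\bigr)^j .
\]
Let $N(\nu)$ be the number of $x\in\F_Q$ with $\Gamma(x)\ne0$. Let $N_j(\nu)$ be the number of $j$-tuples of such elements that satisfy
\begin{equation}
\label{system}
f_l(x_1)+\cdots+f_l(x_j)=0\qquad(1\le l\le t).
\end{equation}
By orthogonality of characters,
\begin{equation}
\label{count}
a_j(\nu)=Q^{-j/2}\bigl(N_j(\nu)-Q^{-t}N(\nu)^j\bigr).
\end{equation}

\begin{lemma}
\label{limit}
If $\Gamma$ is not exceptional, then for every $j$ we have $a_j(\nu)\to\mu_j$ as $\nu\to\infty$.
\end{lemma}

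The proof is in the Appendix. We need a version that is uniform in $\Gamma$ and $j$ and applies to $\nu=1$.

\begin{lemma}
\label{rate}
Suppose that $\Gamma$ is not exceptional.

a) We have $|a_j(1)-\mu_j|\le 5(2t+3)^{3j+t}q^{-1/2}$.

b) If $\Gamma=z^t$, then $|a_j(1)-\mu_j|\le 5(2t+2)^{j+t}q^{-1/2}$.
\end{lemma}

\begin{IEEEproof}
Say that a sequence has \emph{size} at most $M$ if it is a sum of at most $M$ sequences $\pm\theta^\nu$, where each $|\theta|$ is an integer power of $\sqrt q$.
Suppose that a variety over $\F_q$ is defined by $r$ equations of degree at most $d$ in $v$ affine variables.
The sum of its compactly supported Betti numbers is at most $3(d+2)^{v+r}$ \cite{KatzB} (see also \cite[Section 1]{WZ}).
By the trace formula and Deligne's theorem on weights \cite{Deligne}, the sequence of its numbers of $\F_Q$-points has size at most $3(d+2)^{v+r}$.

Put $h_l=\Gamma^2f_l$. The number $N_j(\nu)$ counts the solutions of
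\[
y_i\Gamma(x_i)=1\ \ (i\le j),\qquad \sum_{i=1}^jh_l(x_i)y_i^2=0\ \ (l\le t).
\]
These are $j+t$ equations of degree at most $2t+1$ in $2j$ variables. So $N_j$ has size at most $3(2t+3)^{3j+t}$.

If $\Gamma=z^t$, then $N_j(\nu)$ counts the solutions of $\sum_iy_i^{2l-1}=0$, $1\le l\le t$, with all $y_i\ne0$.
Inclusion--exclusion over the vanishing coordinates shows that its size is at most
\[
\sum_{i=0}^j\binom ji\,3(2t+1)^{i+t}\le 3(2t+2)^{j+t}.
\]

The sequence $N$ has size at most $t+1$, since Frobenius permutes the roots of $\Gamma$. The constant sequence $\mu_j$ has size at most $(2t)^j$.
By (\ref{count}), the sequence $a_j(\nu)-\mu_j$ has size at most $5(2t+3)^{3j+t}$ in general, and at most $5(2t+2)^{j+t}$ in case b).

Cancel equal terms of opposite sign. By Lemma \ref{limit} the sequence tends to zero, so its generating function has no pole in the closed unit disk.
Every remaining $\theta$ therefore has $|\theta|<1$, and hence $|\theta|\le q^{-1/2}$. Now take $\nu=1$.
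\end{IEEEproof}

We call the pair $(\Gamma,L)$ \emph{admissible} if $|L|\ge q-q^{1/3}$ and at least one of the following holds:
\begin{itemize}
\item $\Gamma=z^t$, $t\ge4$, and $m\ge200t^2$;
\item $\Gamma$ is not exceptional and $m\ge2000t^2\log_2t$.
\end{itemize}
In both cases $q\ge 2^{200t^2}>e^{138t^2}$, and a full support meets the condition on $|L|$.

\begin{theorem}
\label{weights}
Let $(\Gamma,L)$ be admissible. Let the $[n,k]$ code $C$ be the dual of $\cG$, of its even-weight subcode, or of its extension. Then
\begin{itemize}
\item[(A)] $n\ge e^{120t^2}$, $2^k\le2\kappa n^t$, and the minimum distance of $C^\perp$ exceeds $2t$;
\item[(B)] $|\xi(c)|\le2t$ for all $c\in C^*$;
\item[(C)] $|\Psi(s)-\Phi(s)|\le1$ for all complex $s$ with $|s|\le10t$.
\end{itemize}
\end{theorem}

\begin{IEEEproof}
By Lemma \ref{dual}, each $c\in C$ is given by some $f\in\cV(q)$ and a sign. The sign is negative when $\mathbf 1$ has been added.
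The integer $n-2w(c)$ differs from $\pm S_f$ by at most $q^{1/3}+1$.
For $f\ne0$, (\ref{weil}) gives $|S_f|\le(2t-1)\sqrt q$. Since $|\sqrt{q/n}-1|\le q^{-2/3}$, it follows that
\begin{equation}
\label{close}
\bigl|\xi(c)\mp S_f/\sqrt q\bigr|\le2q^{-1/6}.
\end{equation}
Thus $|\xi(c)|\le2t$ for $f\ne0$, and in particular $c\in C^*$. Hence the parametrization is injective and $2^k=\kappa q^t$. This gives (A) and (B).

Let $|s|\le10t$, and put $A(s)=\sum_ja_j(1)s^j/j!$.
By (\ref{close}), $\Psi(s)$ differs from $A(s)$ if $\kappa=1$, and from $(A(s)+A(-s))/2$ if $\kappa=2$, by at most
\[
20t\,e^{20t^2}q^{-1/6}\le 20t\,e^{-3t^2}\le1/2 .
\]
As $\Phi$ is even, it remains to show that $|A(s)-\Phi(s)|\le1/2$.

In the first case of admissibility, Lemma \ref{rate}b) bounds this difference by
\[
5(2t+2)^te^{10t(2t+2)}q^{-1/2}\le e^{26t^2}q^{-1/2}\le1/2 .
\]
In the second case we use Lemma \ref{rate}a) for $j\le100t^2$. Since $2t+3\le t^3$, these terms contribute at most
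\[
5(2t+3)^{300t^2+t}e^{10t}q^{-1/2}\le t^{910t^2}q^{-1/2}\le1/4 .
\]
For $j>100t^2$ we use $|a_j(1)-\mu_j|\le2(2t)^j$ and $j!\ge(j/e)^j$. These terms contribute at most $2\sum_{j>400}(e/5)^j\le1/4$.
\end{IEEEproof}

\section{Probability of undetected error}
\label{sec:pue}

The next theorem applies to any binary linear code.

\begin{theorem}
\label{criterion}
If an $[n,k]$ code $C$ satisfies (A), (B) and (C) for some $t\ge2$, then $C$ and $C^\perp$ are proper.
\end{theorem}

\begin{IEEEproof}
Put $\rho=10t$. We first estimate the coefficients $\delta_j$.
For complex $u$ with $|u|\le1$ we have $|\ln\cosh u-u^2/2|\le|u|^4$. Hence, for $|s|\le\rho$,
\begin{equation}
\label{gauss}
|\ln E(s)-s^2/2|\le\rho^4/n\le1,
\end{equation}
and $|E(s)-e^{s^2/2}|\le2e^{50t^2}\rho^4/n\le1$.
By (C), $\Delta(s)$ differs from $e^{s^2/2}-\Phi(s)$ by at most $2$ on this disk.
By (B) and (A), $|\Delta(s)|\le2e^{50t^2}\le\sqrt n$ there.
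Cauchy's inequalities give, for all $j$,
\begin{equation}
\label{cauchy}
|\delta_j-b_j|\le2\,j!\,\rho^{-j},\qquad |\delta_j|\le\sqrt n\,j!\,\rho^{-j}.
\end{equation}
For $j\le2t$, the exact value of $\delta_j$ is given by Lemma \ref{subst}c). In particular, (A) gives $\delta_{2t}=\kappa2^{-k}n^t\ge1/2$.

For $0\le s\le5t$ we write $x=s/\rho$, so that $x\le1/2$. We shall use
\begin{equation}
\label{geom}
\sum_{j\ge i}x^j\le2x^i,\qquad \sum_{j\ge i}(j+1)x^j\le(2i+4)x^i\le\rho x^i
\end{equation}
for $i=2t$ and $i=2t+1$.

\emph{The code $C$.}
By Lemma \ref{subst}a), it suffices to show that $\Psi/E$ is nonincreasing for $s\ge0$.

First let $0\le s\le5t$. With $\delta_{-1}=0$, we have
\[
\Delta'(s)-s\Delta(s)=\sum_{j\ge0}(\delta_{j+1}-j\delta_{j-1})\frac{s^j}{j!}.
\]
For $j\le2t-1$, the factor in parentheses equals $(1-j/n)\delta_{j+1}$. It is nonnegative, and it is at least $1/3$ for $j=2t-1$.
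For $j\ge2t$, Lemma \ref{sp} and (\ref{cauchy}) show that it is at least
\[
-2(j+1)!\,\rho^{-j-1}-2\,j!\,\rho^{-j+1}.
\]
Also $\rho^{2t-1}/(2t-1)!\ge5^{2t-2}\rho\ge25\rho$. Using (\ref{geom}), we obtain
\[
\Delta'(s)-s\Delta(s)\ge\tfrac{25}{3}\rho\,x^{2t-1}-(2+4\rho)x^{2t}\ge0 .
\]
Thus $e^{-s^2/2}\Delta(s)$ is nondecreasing. Since $\Delta(0)>0$, we have $\Delta>0$ on $[0,5t]$.
Moreover,
\[
E'(s)/E(s)=\sqrt n\tanh(s/\sqrt n)\le s\le\Delta'(s)/\Delta(s).
\]
So $\Psi/E=1-\Delta/E$ is nonincreasing on $[0,5t]$.

For $s\ge5t$ we have $E'(s)/E(s)\ge2t$. By (B), every term $e^{s\xi(c)}/E(s)$ with $c\in C^*$ is then nonincreasing. Hence $C$ is proper.

\emph{The code $C^\perp$ for $0\le s\le 5t$.}
Put $y=s\sqrt n$. The derivative with respect to $s$ of the expression in Lemma \ref{subst}b) is $\sqrt n\,e^{-y}D$, where
\[
D=\sum_{j\ge0}\Bigl(\delta_j-\frac{\delta_{j+1}}{\sqrt n}\Bigr)\frac{s^j}{j!}-(\kappa-1)2^{1-k}e^{-y}.
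\]
We show that $D\ge0$. The main term will be
\begin{equation}
\label{lead}
\delta_{2t}\frac{s^{2t}}{(2t)!}\ge\frac12\,5^{2t}x^{2t}\ge312\,x^{2t}.
\end{equation}
By $b_j\ge0$, (\ref{cauchy}) and (\ref{geom}), for $i\in\{2t,2t+1\}$ we have
\begin{equation}
\label{rest}
\sum_{j>2t}\delta_j\frac{s^j}{j!}\ge-4x^{2t+1},\qquad
\sum_{j\ge i}\frac{|\delta_{j+1}|}{\sqrt n}\frac{s^j}{j!}\le x^i .
\end{equation}

If $\kappa=1$, the terms of $D$ with $j<2t$ vanish by Lemma \ref{subst}c). Hence
\[
D\ge312x^{2t}-4x^{2t+1}-x^{2t}\ge0 .
\]

If $\kappa=2$, then $\Delta$ is even. By Lemma \ref{subst}c) and Taylor's formula, the terms with $j\le2t$ and the last term of $D$ add up to
\[
2^{1-k}\Bigl(\sum_{j=0}^{2t}\frac{(-y)^j}{j!}-e^{-y}\Bigr)
=2^{1-k}\!\int_0^y\frac{(y-v)^{2t}}{(2t)!}e^{-v}dv .
\]
Restrict the integral to $0\le v\le x$. Since $x\le y/(4t)$ and $x\le1/2$, we have $(y-v)^{2t}\ge y^{2t}/2$ and $e^{-v}\ge1/2$ on this range.
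The displayed expression is therefore at least $x/4$ times the left side of (\ref{lead}).
With (\ref{rest}) for $i=2t+1$, we get
\[
D\ge(78-4-1)x^{2t+1}\ge0 .
\]

\emph{The code $C^\perp$ for $s\ge5t$.}
By (B), every nonzero word of $C$ has weight at least $w_0=n/2-t\sqrt n$.
Differentiating (\ref{pued}) with respect to $p$ gives
\begin{align*}
\frac{d}{dp}\Pue(C^\perp,p)&\ge n(1-p)^n-2n(1-2p)^{w_0-1}\\
&=ne^{-s\sqrt n}\bigl(E(s)-2e^{2ts+2s/\sqrt n}\bigr).
\end{align*}
The function $\ln E$ is convex and vanishes at zero, and $\ln E(5t)\ge12t^2$ by (\ref{gauss}). Hence
\[
\ln E(s)\ge2.4\,ts\ge2ts+2s/\sqrt n+\ln2 .
\]
So the derivative is nonnegative, and $C^\perp$ is proper.
\end{IEEEproof}

Theorems \ref{weights} and \ref{criterion} together give our main result.

\begin{theorem}
\label{main}
In each of the following cases, the code, its even-weight subcode, its extension, and the duals of these three codes are proper.

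a) The BCH code $B_{m,t}$, where $t\ge4$ and $m\ge200t^2$, or any code obtained from it by shortening to a length at least $2^m-2^{m/3}$.

b) The Goppa code $\cG$, where $\Gamma$ is any nonexceptional polynomial of degree $t$, $m\ge2000t^2\log_2t$, and $|L|\ge2^m-2^{m/3}$.
\end{theorem}

The exceptional polynomials cannot all be included, as the next example shows.

\begin{example}
\label{three}
This is the phenomenon observed in \cite{OL}.
For even $m\ge6$, the $[2^m-1,3m]$ code $B_{m,3}^\perp$ has
\[
N=\frac{(2^{m-1}+2^{m/2+1})(2^m-4)(2^m-1)}{960}
\]
words of weight $2^{m-1}-2^{m/2+1}$ \cite[Chapter 6]{LC}.
As $m$ grows, their normalized weight $\xi_0$ tends to $4$, and $2^{-3m}N$ tends to $1/1920$.
Since $e^8>1920$, Lemma \ref{test} shows that $B_{m,3}$ is ugly for all large even $m$.
\end{example}

\begin{corollary}
Fix $t\ge1$, and let $m$ be sufficiently large in terms of $t$. Let $\Gamma$ have degree $t$ and let the support be full.
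Then $\cG$ is proper, unless $m$ is even and $\Gamma$ is the cube of a linear polynomial. In that case $\cG$ is equivalent to $B_{m,3}$ and is ugly.
\end{corollary}

\begin{IEEEproof}
For nonexceptional $\Gamma$, use Theorem \ref{main}b).
Otherwise a translation of $z$ turns $\cG$ into $B_{m,t}$ with $t\le3$.
These codes are proper for $t\le2$ \cite{LH}, \cite{LBF}, and for $t=3$ and odd $m$ \cite{OL}. Example \ref{three} covers the remaining case.
\end{IEEEproof}

\begin{corollary}
For $t\ge4$ and $k=200t^3$, there is an explicit proper $[n,k]$ code with $n<2^{6k^{2/3}}$. Its dual is proper and has minimum distance at least $2t+1$.
\end{corollary}

\begin{IEEEproof}
Take $B_{m,t}^\perp$ with $m=200t^2$. Its dimension is $tm=k$, and $m=200^{1/3}k^{2/3}<6k^{2/3}$.
\end{IEEEproof}

\section{BCH codes with large designed distance}
\label{sec:ugly}

We now show that Theorem \ref{main}a) fails once $t$ exceeds a constant multiple of $m$.
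The reason is that the dual code contains quadratic forms of small rank. Such words are well known, see for example \cite{GV}; we construct the one we need.

\begin{theorem}
\label{ugly}
If $6m\le t\le2^m/(50m)$, then $B_{m,t}$ and its dual are ugly.
\end{theorem}

\begin{IEEEproof}
The hypothesis implies $m\ge17$.
The code $C=B_{m,t}^\perp$ has dimension $k\le tm$. It consists of the words $(\Tr h(x))_{x\ne0}$ with $\deg h\le2t$ and $h(0)=0$.
Let $a$ be the largest integer with $2^a<t$ and $2a\le m-4$.
Then $4^a\ge t^2/4$ or $4^a\ge q/32$. In both cases $4^a\ge1.5\,tm$.

The alternating form $\Tr(x^2y+xy^2)$ on $\F_q$ has its radical inside $\F_4$, so its rank is at least $m-2$.
Take a symplectic basis, complete it by a basis of the radical, and delete one vector from each of $a$ hyperbolic pairs.
The remaining vectors span a subspace $W$ of codimension $a$. The rank $r$ of the form on $W$ satisfies $2\le r\le m-2a$.

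Let $\sum_{i=0}^ap_iz^{2^i}$ be the monic linearized polynomial whose roots form the orthogonal complement of $W$ under $\Tr(xy)$. Its adjoint
\[
\Lambda(x)=\sum_{i=0}^a(p_ix)^{2^{-i}}
\]
maps $\F_q$ onto $W$. Hence the alternating form associated with $F(x)=\Tr(\Lambda(x)^3)$ has rank $r$.
Expanding $\Lambda^2\Lambda$ and using the invariance of the trace under squaring, we can write $F$ as the trace of a combination of the monomials $x^{2^l+1}$ with $0\le l\le a+1$.
Since $2^{a+1}+1<2t$, each function $F(x)+\Tr(bx)$ with $b\in\F_q$ gives a word of $C$. This word is nonzero because $r\ge2$.

The sums $\sum_{x\in\F_q}(-1)^{F(x)+\Tr(bx)}$ take only the values $0$ and $\pm2^{m-r/2}$ \cite[Chapter 15]{MS}, and their total over $b$ is $q$.
So one of them is at least $2^a\sqrt q$.
The corresponding word $c$ has $n-2w(c)\ge2^a\sqrt q-1$. Therefore $\xi(c)>0$ and
\[
\xi(c)^2\ge0.99\cdot4^a>2tm\ln2\ge2k\ln2 .
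\]
Lemma \ref{test} with $N=1$ completes the proof.
\end{IEEEproof}

\section{Summary and future work}
\label{sec:sum}

For every fixed $t\ge4$, all sufficiently long primitive BCH codes and all sufficiently long binary Goppa codes of full support are proper, and so are their duals.
For BCH codes, properness holds for $4\le t\le\sqrt{m/200}$ and fails for $6m\le t\le2^m/(50m)$.

We have not closed the gap between these ranges. We expect the transition to occur at $t$ of order $m$.
To reach it by our method, one would have to replace the factor $q^{-1/2}$ in Lemma \ref{rate} by an expansion whose error is a power of $q^{-t}$.

The constants in Theorem \ref{main} are large, and the theorem says nothing about the lengths used in practice.
It would be interesting to know for which $m$ the code $B_{m,4}$ fails to be proper, if any.
Our lengths are also close to powers of two. Explicit supports of arbitrary size that preserve properness would be a step toward constructing proper codes for all $n$ and $k$.

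\section*{Appendix\\ Proof of Lemma \ref{limit}}

For the family of polynomials, the monodromy group computed below was found by Katz \cite[Chapter 3]{KatzM}. We give an argument that covers every nonexceptional $\Gamma$.

Put $g=t-1$. Regard $\cV$ as an affine space of dimension $t$ over $\F_q$, and let $U$ be the open subset on which all $c_{\beta,e_\beta}$ in (\ref{pf}) are nonzero.
For $f\in U$, the polynomial $h=\Gamma^2f$ has a simple zero at every root of $\Gamma$.
The curve $v^2+\Gamma(x)v=h(x)$ is therefore smooth above the roots of $\Gamma$. It is unramified above all other points of the projective line, including infinity, since $\deg\Gamma=t$ and $\deg h<2t$.
Thus the curves $Y_f$ form a smooth projective family of genus $g$ over $U$.

We use the following standard consequences of Deligne's theorems; see \cite{Deligne} and \cite[Chapter 9]{KS}.
The first $\ell$-adic cohomology of the family, with Frobenius divided by $\sqrt Q$, is a symplectic local system of rank $2g$ and weight zero. Its trace at $f\in U(\F_Q)$ is $-T_f/\sqrt Q$.
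Its geometric monodromy group $G$ is normal in its arithmetic monodromy group $G_{\rm ar}\subseteq Sp_{2g}$, and the identity component of $G$ is semisimple.
Let $I_j$ be the space of $G$-invariants in the $j$th tensor power of the standard representation. As $\nu\to\infty$,
\[
Q^{-t}\sum_{f\in U(\F_Q)}\bigl(-T_f/\sqrt Q\bigr)^j=\tr(\phi^\nu\mid I_j)+O(Q^{-1/2}).
\]
Here $\phi$ is induced by an element of $G_{\rm ar}$, and its eigenvalues have absolute value one.
The complement of $U$ has $O(Q^{t-1})$ rational points, so (\ref{weil}) gives
\begin{equation}
\label{trace}
(-1)^ja_j(\nu)=\tr(\phi^\nu\mid I_j)+O(Q^{-1/2}).
\end{equation}
It suffices to show that $G=Sp_{2g}$. Indeed, $\phi$ then acts trivially on $I_j$, which has dimension $\mu_j$, and $\mu_j=0$ for odd $j$.

For infinitely many $\nu$, all eigenvalues of $\phi^\nu$ are as close to $1$ as we wish.
Hence, if $j$ is even and $a_j(\nu)$ converges, its limit is $\dim I_j$.

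Let $j\le2t$, and take a solution of (\ref{system}). By Lemma \ref{dual} over $\F_Q$, the elements that occur an odd number of times form the support of a word in the Goppa code over $\F_Q$.
That code has minimum distance greater than $2t$, so every element occurs an even number of times. Thus
\[
N_2(\nu)=N(\nu),\qquad N_4(\nu)=3N(\nu)^2-2N(\nu).
\]
By (\ref{count}), $a_2(\nu)\to1$, and $a_4(\nu)\to3$ if $t\ge3$.
So $G$ acts irreducibly, and $\dim I_4=3$ if $g\ge2$.

Larsen's alternative \cite[Theorem 1.1.6]{KatzL} states that for $g\ge2$, a reductive subgroup of $Sp_{2g}$ with $\dim I_4=3$ is either finite or all of $Sp_{2g}$.
For $g=1$ the same conclusion holds, because $SL_2$ has no nontrivial proper connected semisimple subgroup.

Suppose that $G$ is finite. Every element of $G_{\rm ar}$ normalizes $G$, so some power of it centralizes $G$. By Schur's lemma, this power is $\pm1$.
All normalized Frobenius eigenvalues are then roots of unity, so every $Y_f$ with $f\in U(\overline{\F}_q)$ is supersingular. We show that this is impossible.

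If $\Gamma$ has $r\ge2$ distinct roots, then $Y_f$ has $2$-rank $r-1>0$ by the Deuring--Shafarevich formula \cite{Subrao}. Hence it is not supersingular.

If $\Gamma=(z-\beta)^t$, then $g\ge3$, because $\Gamma$ is not exceptional. After the substitution $x\mapsto\beta+1/x$, the family contains all curves
\[
y^2+y=x^{2g+1}+c_{2g-1}x^{2g-1}+\cdots+c_3x^3+c_1x .
\]
Put $c_{2g+1}=1$ and $e=\lfloor\log_2(g+1)\rfloor+1$. Then $e\ge3$ and $2^e-1\le2g+1$.
Scholten and Zhu \cite[Theorem 1.1]{SZ} proved that if $c_{2^e-1}\ne0$, then the first slope of the Newton polygon of this curve is $1/e$. Such a curve is not supersingular.

Hence $G=Sp_{2g}$, and the lemma follows from (\ref{trace}).

\end{document}
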